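\documentclass[12pt]{article}

\usepackage[a4paper, total={6.2in, 8.2in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tv}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{When is positive closedness a local property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kanalas showed that for sheaves on the Stone space of a complete Boolean algebra, positively closed models of coherent theories need not be strongly positively closed, but are still characterized by a local condition. We determine how far these two statements extend.

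In every Grothendieck topos, we characterize by an explicit local condition the models which remain positively closed under open base change. In a localic topos, Kanalas' condition characterizes positive closedness iff De Morgan's law holds. Positively closed and strongly positively closed models coincide there iff, in addition, complemented subobjects are closed under arbitrary unions.

Over a regular space which is not extremally disconnected, no local characterization exists: a fixed finite theory has two $L_{\infty\omega}$-equivalent models of which exactly one is positively closed. For a Boolean algebra $B$ it follows that positive closedness is local in $Sh(B,\tau_{coh})$ iff this topos realizes types iff $B$ is complete.
\end{abstract}

\tableofcontents

\section{Introduction}

Sheaves of local rings, fields with an endomorphism and Boolean-valued structures are all models of coherent theories in suitable toposes. To apply positive model theory to such objects, one has to recognize the positively closed ones. In $\mathbf{Set}$ there is a classical test \cite[Lemme 14]{BYP}: a tuple which fails a positive existential formula must satisfy another one that contradicts it. In other toposes this test can be too strong, and the problem is to find what, if anything, replaces it.

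Throughout, ``topos'' means Grothendieck topos and $\C$ is a small coherent category, for instance the syntactic category of a coherent theory. A model in a topos $\E$ is a coherent functor $M:\C\to\E$, and a homomorphism is a natural transformation $\alpha:M\Rightarrow N$. It is \emph{elementary} if $\alpha_x^{-1}(Nu)=Mu$ for every subobject $u\subseteq x$ in $\C$. The model $M$ is \emph{positively closed} if all homomorphisms from $M$ to models in $\E$ are elementary. Write
\[
u^{\perp}=\bigcup\{Mv : v\subseteq x,\ v\cap u=\emptyset\}\ \subseteq Mx .
\]
Then $M$ is \emph{strongly positively closed} if $Mu\cup u^\perp=Mx$ for all $u\subseteq x$. The topos $\E$ \emph{realizes types} if for every $\C$ and every lattice homomorphism $p:Sub_\C(1)\to Sub_\E(1)$ there is a model $N:\C\to\E$ with $p(u)\subseteq Nu$ for all $u\subseteq 1$. Lattices are bounded, and their homomorphisms preserve the bounds.

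For a Boolean algebra $B$, let $Sh(B)=Sh(B,\tau_{coh})$ be the topos of sheaves on its Stone space. The main result of Kanalas \cite{K} concerns complete $B$. Positively closed models in $Sh(B)$ need not be strongly positively closed, but they are characterized by a condition on definable sets \cite[Theorem 5.20]{K}, which in our notation reads
\[
Mu=\neg\, u^{\perp}\quad\text{for all } u\subseteq x. \tag{K}
\]
For general $B$, and under the hypothesis that $Sh(B)$ realizes types, he proves that $M$ is positively closed iff it has only one natural transformation to the type space functor \cite[Theorem 5.15]{K}. We call this the \emph{type space criterion}.

One would like to remove these hypotheses, and to have a local characterization in every topos. To make this precise, call two models in $\E$ \emph{$L_{\infty\omega}$-equivalent} if every sentence built with $\to$, $\forall$, $\exists$ and arbitrary conjunctions and disjunctions has the same truth value in both. We use the internal semantics, and allow all subobjects of $1$ as propositional constants. A property of models is \emph{local} if it is invariant under this equivalence. Our results are the following.

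\begin{itemize}
\item \emph{In every topos}, (K) is the first step of a transfinite recursion whose limit characterizes the models that stay positively closed along all open geometric morphisms (Theorem \ref{open}). We find exactly the toposes in which this property reduces to (K), and those in which it reduces to strong positive closedness (Theorem \ref{range}).

\item \emph{In a localic topos}, (K) characterizes positive closedness iff De Morgan's law holds. Positively closed and strongly positively closed models coincide iff, moreover, complemented subobjects are closed under arbitrary unions (Theorem \ref{range}). This answers \cite[Question 5.22]{K} affirmatively. The type space criterion is valid iff the topos realizes types (Theorem \ref{criterion}).

\item \emph{Over a regular space $X$}, positive closedness is local iff $Sh(X)$ realizes types iff $X$ is extremally disconnected (Theorem \ref{regular}). Thus the hoped-for general statement is false, even over $\mathbb{R}$ or the Cantor space, and both characterizations of Kanalas fail for \emph{every} incomplete Boolean algebra. This also answers \cite[Question 3.6]{K} for regular spaces.
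\end{itemize}
We treat finitary coherent theories only, and not the infinitary fragments which also appear in \cite{K}.

Positively closed models in arbitrary toposes were studied by Kamsma and Wrigley \cite{KW}, who showed that for geometric theories the two notions of closedness differ. We use their theorem that, in any topos, every model has a homomorphism to a positively closed one \cite[Theorem 4.12]{KW}. Rogers and Wrigley \cite{RW} recently found a topos which does not realize types. It is the topos of sheaves on a non-Hausdorff space with six points, so it does not bear on $Sh(B)$; our obstruction is different and infinitary. Other borrowed ideas are credited where they are used.

\section{Possibility systems}

A homomorphism $\alpha:M\Rightarrow N$ singles out the tuples of $M$ which come to satisfy a given formula in $N$. In this section we axiomatize the behaviour of these sets with respect to disjunction. We then show that the axiom is the only obstruction to making formulas true, provided that an open change of base is allowed. Fix a model $M:\C\to\E$.

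\begin{definition}
A \emph{possibility system} on $M$ is a family of subobjects $P_x(u)\subseteq Mx$, indexed by the subobjects $u\subseteq x$ in $\C$, such that for all $g:y\to x$, $n\geq 0$ and $v_1,\dots,v_n\subseteq y$,
\[
g^{-1}u\subseteq v_1\cup\dots\cup v_n\quad\text{implies}\quad (Mg)^{-1}P_x(u)\subseteq P_y(v_1)\cup\dots\cup P_y(v_n). \tag{$*$}
\]
A \emph{type assignment} on $M$ is a family of lattice homomorphisms $P_x:Sub_\C(x)\to Sub_\E(Mx)$ with $P_y(g^{-1}u)=(Mg)^{-1}P_x(u)$ for all $g$ and $u$.
\end{definition}

\begin{remark}\label{assign}
Every type assignment is a possibility system. It satisfies $Mu\subseteq P_x(u)$, as one sees by pulling back along $u\hookrightarrow x$. A homomorphism $\alpha:M\Rightarrow N$ gives the type assignment $\alpha_x^{-1}(Nu)$, and $\alpha$ is elementary iff this is the \emph{trivial} assignment $P_x(u)=Mu$.

The type space $S_\C(x)$ of \cite[Definition 2.1]{K} represents the functor $E\mapsto\mathbf{DLat}(Sub_\C(x),Sub_\E(E))$. So type assignments are the natural transformations $M\Rightarrow S_\C$. The type space criterion therefore amounts to the statement that positively closed models have no non-trivial type assignment.
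\end{remark}

\begin{definition}
By recursion on the ordinal $\gamma$ put
\[
\Diamond^\gamma_x(u)=\bigcap_{\delta<\gamma}\ \bigcap_{\substack{g:y\to x,\ n\geq0\\ g^{-1}u\subseteq v_1\cup\dots\cup v_n}}\forall_{Mg}\big(\Diamond^\delta_y(v_1)\cup\dots\cup\Diamond^\delta_y(v_n)\big)\ \subseteq Mx .
\]
These subobjects decrease with $\gamma$, starting from $\Diamond^0_x(u)=Mx$. We write $\Diamond_x(u)$ for the eventual value.
\end{definition}

\begin{remark}\label{islocal}
Each $\Diamond^\gamma_x(u)$ is defined by an $L_{\infty\omega}$-formula which depends neither on $M$ nor on $\E$. Hence ``$\Diamond_x(u)=Mu$ for all $u\subseteq x$'' is a local property. The recursion is modelled on the coinductive positivity predicates of formal topology, due to Martin-L\"of and Sambin (see \cite{MMR}). Their relation to open maps of locales goes back to \cite{BF}.
\end{remark}

\begin{proposition}\label{diamond}
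$\Diamond$ is the largest possibility system on $M$, and $\Diamond^1_x(u)=\neg u^\perp$. In particular $Mu\subseteq\Diamond_x(u)\subseteq\neg u^\perp$. If $\E$ is De Morgan, then $\Diamond_x(u)=\neg u^\perp$.
\end{proposition}

\begin{proof}
By the adjunction $(Mg)^{-1}\dashv\forall_{Mg}$ and induction, every possibility system lies below every $\Diamond^\gamma$. If $\Diamond^\gamma=\Diamond^{\gamma+1}$, the same adjunction shows that $\Diamond^\gamma$ satisfies $(*)$.

In $\Diamond^1_x(u)$ only the terms with $n=0$ matter. They are $\forall_{Mg}(\emptyset)=\neg M(im\,g)$, where $im\,g\cap u=\emptyset$. Their intersection is $\neg u^\perp$.

It remains to check $(*)$ for $\Diamond^1$ when $\E$ is De Morgan. Assume $g^{-1}u\subseteq\bigcup_iv_i$. If $w_i\cap v_i=\emptyset$ for each $i$, then $\bigcap_iw_i$ is disjoint from $g^{-1}u$, so its image under $g$ is disjoint from $u$. Taking the union over all such $w_1,\dots,w_n$ gives $\bigcap_iv_i^\perp\subseteq(Mg)^{-1}u^\perp$. Therefore
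\[
(Mg)^{-1}\neg u^\perp\subseteq\neg\bigcap_iv_i^\perp=\bigcup_i\neg v_i^\perp. \qedhere
\]
\end{proof}

Recall from \cite[IX.6]{MM} that a geometric morphism $f:\F\to\E$ is \emph{open} if the maps $f^*:Sub_\E(E)\to Sub_\F(f^*E)$ have left adjoints $f_!$ which commute with pullback along the arrows of $\E$. Pulling back along monomorphisms gives $f_!(w\cap f^*V)=f_!w\cap V$. In this case $f^*$ preserves universal quantification, implication and arbitrary intersections, and so it preserves the interpretation of all $L_{\infty\omega}$-formulas.

\begin{proposition}\label{generic}
Let $P$ be a possibility system on $M$. There are an open geometric morphism $f:\F\to\E$, a model $N:\C\to\F$ and a homomorphism $\alpha:f^*M\Rightarrow N$ such that
\[
P_x(u)\subseteq f_!(\alpha_x^{-1}Nu)\quad\text{for all }u\subseteq x.
\]
If $P$ is a type assignment, then moreover $f_!:Sub_\F(1)\to Sub_\E(1)$ is a lattice homomorphism with $f_!f^*=id$.
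\end{proposition}

The site below is a variant of Deligne's site for the oriented product of toposes \cite{I}. It takes the place of the method of diagrams in \cite[Theorem 3.7]{K}.

\begin{proof}
Choose a small full generating subcategory $\D\subseteq\E$ which contains each $Mx$ and is closed under finite products and subobjects. Then $\E$ is the topos of sheaves on $\D$ for the epimorphic families.

\emph{The site.} A \emph{condition} is a pair $c=(s:d\to Mx,\ h:y\to x)$, with $d\in\D$ and $h$ in $\C$, such that $s$ factors through $P_x(im\,h)$. An arrow $c'\to c$ is a triple of arrows $d'\to d$, $x'\to x$, $y'\to y$ making the two evident squares commute. We write $d_c,x_c,y_c$ for the objects in $c$, and $\pi$ for the functor $c\mapsto d_c$. There are three ways to produce conditions over $c$.
\begin{itemize}
\item[(a)] Precompose $s$ with any $d'\to d$ in $\D$.
\item[(b)] If $s=Mg\circ s'$ for some $g:x'\to x$, take $(s',\ x'\times_xy\to x')$. This is a condition by $(*)$ with $n=1$.
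\item[(c)] If $(y_i\to y)_i$ is a finite cover, possibly empty, put $d_i=s^{-1}P_x(im(y_i\to x))$ and take $(s|_{d_i},\ y_i\to x)$. The $d_i$ cover $d$, by $(*)$ with $g=id$.
\end{itemize}
Declare a sieve on $c$ to be covering if its pullback along every $c'\to c$ is sent by $\pi$ to an epimorphic family. These sieves are stable by definition and transitive because epimorphic families compose, so they form a topology. Let $\F$ be its topos of sheaves. By (a), $\pi$ has the covering lifting property. Hence there is a geometric morphism $f:\F\to\E$ for which $f^*E$ is the sheafification of the presheaf $E\pi:c\mapsto\E(d_c,E)$, see \cite[Theorem VII.10.5]{MM}.

\emph{$f$ is open.} Subobjects of $f^*E$ correspond to closed subpresheaves $S\subseteq E\pi$, compatibly with pullback. Since $\pi$ sends covers to epimorphic families, $E'\pi$ is closed for every $E'\subseteq E$, and it corresponds to $f^*E'$. So the left adjoint exists: $f_!S$ is the union of the images of all $e\in S(c)$. Let $g:E_1\to E$. The inclusion $f_!(g^{-1}S)\subseteq g^{-1}f_!S$ holds by adjunction. Conversely, for $e\in S(c)$ the subobject $g^{-1}(im\,e)$ is covered by arrows $e_1:d'\to E_1$ with $ge_1=ek$ for some $k:d'\to d_c$ in $\D$. Applying (a) to $k$ makes each such $e_1$ an element of $g^{-1}S$. This gives the other inclusion.

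\emph{The homomorphism.} Consider the following sieves on $c=(s,h)$.
\begin{itemize}
\item[(S1)] Given $t:y\to z$ and a finite cover $(z_i\to z)_i$: the arrows $c'\to c$ for which $y'\to y\to z$ factors through some $z_i$.
\item[(S2)] Given $e:d\to Mz$: the arrows for which $e|_{d'}=Mt\circ s'$ for some $t:x'\to z$.
\item[(S3)] Given $t_1,t_2:x\to z$ with $Mt_1\circ s=Mt_2\circ s$: the arrows for which $x'\to x$ equalizes $t_1$ and $t_2$.
\end{itemize}
Each is sent by $\pi$ to an epimorphic family. For (S1) use (c), for (S2) use (b) with the projection $x\times z\to x$, and for (S3) use (b) with the equalizer. A pullback of any of these sieves is of the same kind, so they are all covering.

There are maps of presheaves in $c$, natural in $z\in\C$:
\[
\E(d_c,Mz)\xleftarrow{\ t\,\mapsto\, Mt\circ s\ }\C(x_c,z)\xrightarrow{\ t\,\mapsto\, th\ }\C(y_c,z).
\]
Let $Nz$ be the sheafification of the presheaf on the right. The functor $N$ preserves finite limits, and by (S1) it preserves finite covers, so it is a model. By (S2) and (S3) the left map becomes invertible after sheafification. This defines $\alpha_z:f^*Mz\to Nz$.

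Now take the condition $c=(s:P_x(u)\hookrightarrow Mx,\ u\hookrightarrow x)$. The element $id_x$ of the middle set goes to $s$ on the left, and to an element of $\C(y_c,u)$ on the right. Hence $P_x(u)=im\,s\subseteq f_!(\alpha_x^{-1}Nu)$.

\emph{Type assignments.} Here $P_1(1)=1$, so $f_!1=1$ and $f_!f^*V=V$. For any two conditions, $(s\times s',h\times h')$ is again a condition, because $P$ preserves intersections and commutes with pullback. It maps to both factors, and the support of $d\times d'$ is the intersection of the supports of $d$ and $d'$. Thus $f_!$ preserves binary intersections of subobjects of $1$. As a left adjoint it also preserves unions.
\end{proof}

\section{Realizing types in localic toposes}

Proposition \ref{generic} produces a homomorphism over a larger topos. When $\E$ is localic and realizes types, we can try to bring it back to $\E$. In this section $\E=Sh(X)$ for a locale $X$, and the opens of $X$ are identified with the subobjects of $1$.

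Recall that $Sh(X)$ is De Morgan iff $X$ is extremally disconnected \cite[D4.6]{J}. In that case the complemented opens are the regular opens. They form a complete Boolean algebra $B_X$, and $\neg\neg:Sub_\E(1)\to B_X\subseteq Sub_\E(1)$ is a lattice homomorphism.

\begin{proposition}\label{dmreal}
Every localic De Morgan topos realizes types.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.5]{K}, $Sh(B)$ realizes types when $B$ is complete. Given $p:Sub_\C(1)\to Sub_\E(1)$, let $N:\C\to Sh(B_X)$ realize $\neg\neg\circ p$. The coherent functor $B_X\hookrightarrow\E$ extends to an inverse image functor $r^*:Sh(B_X)\to\E$, and $r^*N$ realizes $p$.
\end{proof}

\begin{proposition}\label{descent}
Let $\E$ be a localic topos which realizes types, and let $M:\C\to\E$ be positively closed. Take a geometric morphism $f:\F\to\E$, a homomorphism $\alpha:f^*M\Rightarrow N$, and a lattice homomorphism $p:Sub_\F(1)\to Sub_\E(1)$ with $V\subseteq p(f^*V)$ for all opens $V$.

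For a section $s:U\to Mx$ and $u\subseteq x$ put $w=(\alpha_x\circ f^*s)^{-1}Nu$. If $U\subseteq p(w)$, then $s$ factors through $Mu$.
\end{proposition}

\begin{proof}
Let $\C'\subseteq\F$ be a small full subcategory which contains each $Nx$ and is closed under finite products and subobjects. It is coherent, and $Sub_{\C'}(1)=Sub_\F(1)$. Choose a model $\chi:\C'\to\E$ realizing $p$. Send a section $t:V\to My$ to
\[
V\subseteq\chi(f^*V)\xrightarrow{\ \chi(\alpha_y\circ f^*t)\ }\chi Ny .
\]
This is natural in $V$ and in $y$, so it defines a homomorphism $\beta:M\Rightarrow\chi N$. As $\chi$ preserves pullbacks, $(\beta_xs)^{-1}(\chi Nu)=U\cap\chi w=U$. Since $\beta$ is elementary, $s^{-1}Mu=U$.
\end{proof}

The next theorem extends \cite[Theorem 5.15]{K}, for coherent theories, from $Sh(B)$ to all localic toposes. It also shows that the hypothesis made there is necessary.

\begin{theorem}\label{criterion}
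A localic topos $\E$ realizes types iff the type space criterion holds for all models in $\E$.
\end{theorem}

\begin{proof}
\fbox{$\Rightarrow$} Let $P$ be a type assignment on a positively closed $M$, and take $f,\alpha$ from Proposition \ref{generic}. Let $s:U\to Mx$ factor through $P_x(u)$, and define $w$ as above. Then $f_!w=s^{-1}f_!(\alpha_x^{-1}Nu)=U$. Proposition \ref{descent} with $p=f_!$ shows that $s$ factors through $Mu$. So $P$ is trivial.

\fbox{$\Leftarrow$} Let $p:Sub_\C(1)\to Sub_\E(1)$ be given. Let $\C'$ be the full subcategory of the arrow category $\C^{\to}$ on the objects of two kinds: the arrows $(\emptyset\to x)$, and the subterminal objects $(k\hookrightarrow l)$ with $k\subseteq l\subseteq1$. It is closed under finite products and subobjects, so it is coherent, with componentwise structure. The composite $p\circ dom$ is a model of $\C'$. By \cite[Theorem 4.12]{KW} it has a homomorphism to a positively closed $M:\C'\to\E$.

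For subterminal $u=(k\hookrightarrow l)$ write $\tilde u=(l\hookrightarrow l)$. For $u\subseteq c$ in $\C'$ put
\[
P_c(u)=\begin{cases}Mu&\text{if $c$ is of the first kind,}\\ M(c\times\tilde u)&\text{if $c$ is subterminal.}\end{cases}
\]
If $c$ is of the first kind and $u$ is subterminal, then $c\times\tilde u=c\times u$. Hence the two cases agree where they overlap. Each $P_c$ is a lattice homomorphism. To check naturality, let $g:c'\to c$. If $c$ is of the first kind then so is $c'$, and there is nothing to prove. If $c$ is subterminal then $g^{-1}u=c'\times u$, and both $P_{c'}(g^{-1}u)$ and $(Mg)^{-1}P_c(u)$ equal $M(c'\times\tilde u)$.

So $P$ is a type assignment, and by assumption it is trivial. For $q=(\emptyset\to1)$ we get $Mq=P_1(q)=1$. The functor $x\mapsto(\emptyset\to x)$ preserves pullbacks, images and finite unions, and it sends $1$ to $q$. Therefore $Nx=M(\emptyset\to x)$ defines a model of $\C$. For $k\subseteq1$ we have $Nk=M(k\hookrightarrow k)\cap Mq\supseteq p(k)$.
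\end{proof}

\section{Positively closed models}

We begin with a characterization which needs no assumption on the topos. Then we ask when it can be simplified, and when it applies to positive closedness itself.

\begin{definition}
A model $M:\C\to\E$ is \emph{openly positively closed} if $f^*M$ is positively closed for every open geometric morphism $f:\F\to\E$.
\end{definition}

\begin{theorem}\label{open}
In any topos, $M$ is openly positively closed iff $\Diamond_x(u)=Mu$ for all $u\subseteq x$.
\end{theorem}

\begin{proof}
\fbox{$\Rightarrow$} Apply Proposition \ref{generic} to $\Diamond$. The resulting $\alpha$ is elementary, so $\Diamond_x(u)\subseteq f_!f^*Mu\subseteq Mu$.

\fbox{$\Leftarrow$} Let $f$ be open and $\alpha:f^*M\Rightarrow N$. Since $f_!$ preserves unions and commutes with pullback, the subobjects $f_!(\alpha_x^{-1}Nu)$ form a possibility system. Hence $f_!(\alpha_x^{-1}Nu)\subseteq\Diamond_x(u)=Mu$, that is, $\alpha_x^{-1}Nu\subseteq f^*Mu$.
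\end{proof}

Together with Proposition \ref{diamond}, this gives in every topos
\[
\text{strongly pos.\ closed}\ \Rightarrow\ \text{(K)}\ \Rightarrow\ \text{openly pos.\ closed}\ \Rightarrow\ \text{pos.\ closed}.
\]

\begin{theorem}\label{dm}
In a localic De Morgan topos, a model is positively closed iff it is openly positively closed iff it satisfies \textup{(K)}.
\end{theorem}

\begin{proof}
Let $M$ be positively closed. By Proposition \ref{diamond} it suffices to show that every section $s:U\to\Diamond_x(u)$ factors through $Mu$. Apply Proposition \ref{generic} to $\Diamond$, and put
\[
w=(\alpha_x\circ f^*s)^{-1}Nu,\qquad w'=w\cup f^*\neg U.
\]
We have $f_!w=U$, and $f_!1=1$ because $\Diamond_1(1)=1$. Hence $f_!(w'\cap f^*V)=(U\cup\neg U)\cap V$ for every open $V$. The double negation of the right side is $\neg\neg V$. So $w'\cap f^*V\mapsto\neg\neg V$ is a well-defined homomorphism from a sublattice of $Sub_\F(w')$ to $B_X$. Complete Boolean algebras are injective distributive lattices \cite[Theorem 3.2]{B}, so it extends to $p_0:Sub_\F(w')\to B_X$.

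Put $p(t)=p_0(w'\cap t)$ for $t\in Sub_\F(1)$. Then $p(f^*V)=\neg\neg V\supseteq V$. Also $p(w)\cup\neg U=p(w')=1$, so $U\subseteq p(w)$. Propositions \ref{dmreal} and \ref{descent} finish the proof.
\end{proof}

\begin{theorem}\label{range}
Let $\E$ be a topos.
\begin{enumerate}
\item All openly positively closed models in $\E$ satisfy \textup{(K)} iff $\E$ is De Morgan.
\item All openly positively closed models in $\E$ are strongly positively closed iff $\E$ is De Morgan and arbitrary unions of complemented subobjects are complemented.
\end{enumerate}
If $\E$ is localic, both statements also hold with ``openly'' omitted.
\end{theorem}

\begin{proof}
\fbox{$\Leftarrow$} The first statement follows from Theorem \ref{open} and Proposition \ref{diamond}. For the second, (K) and De Morgan's law make each $Mv$ complemented. Then $u^\perp$ is complemented, and by (K) its complement is $Mu$.

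\fbox{$\Rightarrow$} For a non-empty set $I$, consider the one-sorted theory with unary predicates $R_i,R_i'$ ($i\in I$) and $Q$, whose axioms say that $R_i$ is disjoint from $R_i'$ and from $Q$. Let $M$ have underlying object $(\Omega_{\neg\neg})^I$. Let $R_i$ be classified by the $i$th projection, and put $R_i'=\neg R_i$ and $Q=\neg\bigcup_iR_i$. Besides these two equations, $M$ satisfies
\[
R_i=\neg R_i',\qquad \bigwedge_i\big(R_i(a)\leftrightarrow R_i(b)\big)\to a=b,\qquad \exists a\,\theta(a),
\]
the last for every consistent finite conjunction $\theta$ of predicates. All of this remains true in $f^*M$ when $f$ is open.

The three equations and the disjointness axioms force a homomorphism out of $f^*M$ to reflect each predicate. It then reflects equality too. Every primitive positive formula is equivalent to a conjunction of atomic formulas and sentences $\exists a\,\theta(a)$, and each such sentence is either refutable or true in $f^*M$. So the homomorphism is elementary, and $M$ is openly positively closed.

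In a $\mathbf{Set}$-valued model, an element outside $R_i$ can be added to $R_i'$ without destroying any positive formula. By completeness, only $\emptyset$ is disjoint from $R_i\cup R_i'$ in the syntactic category. Thus if $M$ satisfies (K), then $R_i$ is complemented in $M$. Every $I$-indexed family of $\neg\neg$-closed subobjects of an object of $\E$ is a pullback of $(R_i)_i$. So all $\neg\neg$-closed subobjects are complemented, and $\E$ is De Morgan.

Similarly, an element outside every $R_i$ can be added to $Q$. By compactness, a formula disjoint from $Q$ implies a finite disjunction of the $R_i$, so $Q^\perp=\bigcup_iR_i$. If $M$ is strongly positively closed, then it satisfies (K) and this union is complemented. Pulling back, we see that every $I$-indexed union of complemented subobjects is complemented.

For the last claim, \fbox{$\Rightarrow$} holds a fortiori without ``openly'', and \fbox{$\Leftarrow$} follows from Theorem \ref{dm}.
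\end{proof}

\begin{corollary}
Positively closed and strongly positively closed models coincide in $Sh(B,\tau_{can})$, for every complete Boolean algebra $B$ with its canonical topology.

For a topological space $X$, they coincide in $Sh(X)$ iff $X$ is a topological sum of irreducible spaces. In particular they differ over every non-discrete Hausdorff space, and in $Sh(B,\tau_{coh})$ for every infinite Boolean algebra $B$.
\end{corollary}

\begin{proof}
The topos $Sh(B,\tau_{can})$ is localic and Boolean. Suppose that $X$ is extremally disconnected and that unions of clopens are clopen. Then the smallest clopen neighbourhoods of points exist and partition $X$. They are connected and extremally disconnected, hence irreducible. Conversely, every open subset of a sum of irreducible spaces has both properties. This suffices, as being complemented can be checked on a cover.
\end{proof}

\begin{example}
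The word ``localic'' is needed in Theorems \ref{dm} and \ref{range}. Consider the theory of Boolean algebras with $0\neq1$ in the Boolean topos of $\mathbb{Z}/2$-sets. Every $\mathbf{Set}$-valued model maps to $2$, so no consistent formula contradicts $a=0\vee a=1$. Thus only the model $2$ can satisfy (K). The four-element algebra with its atoms interchanged maps to some positively closed model, but it has no equivariant homomorphism to $2$.
\end{example}

Theorem \ref{range} leaves open the possibility that, without De Morgan's law, some other local property characterizes positive closedness. The next theorem excludes this. Its proof occupies the Appendix.

\begin{theorem}\label{nonlocal}
There is a coherent theory $T$, with finitely many symbols and axioms, such that for every regular space $X$ which is not extremally disconnected, $T$ has models $M,M'$ in $Sh(X)$ with the following properties.
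\begin{enumerate}
\item $M$ and $M'$ are $L_{\infty\omega}$-equivalent.
\item $M$ is positively closed and $M'$ is not.
\item $M$ has a non-trivial type assignment.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof outline.]
We take a large family of two-element sets over $X$ and glue them along closed sets, with a twist. A diagonal argument shows that near some point there is no continuous, compatible choice of one element from each pair. The model $M$ consists of copies of these pairs, together with a generic supply of local choices. In $M'$ the gluing is untwisted, so choices exist everywhere, but they are supplied only over the open set where $M$ has them. Thus $M'$ can be extended non-elementarily and $M$ cannot. The twist is locally invisible on finitely many elements, which allows a back-and-forth argument.
\end{proof}

\begin{theorem}\label{regular}
For a regular topological space $X$ the following are equivalent, where the models range over those of all coherent theories in $Sh(X)$.
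\begin{enumerate}
\item $X$ is extremally disconnected.
\item A model is positively closed iff it satisfies \textup{(K)}.
\item Every positively closed model is openly positively closed.
\item Positive closedness is a local property.
\item The type space criterion holds.
\item $Sh(X)$ realizes types.
\end{enumerate}
For a Boolean algebra $B$, each of \textup{2--6} holds in $Sh(B)$ iff $B$ is complete.
\end{theorem}

\begin{proof}
Theorem \ref{dm} gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ follow from Theorem \ref{open} and Remark \ref{islocal}. Proposition \ref{dmreal} and Theorem \ref{criterion} give $1\Rightarrow6\Rightarrow5$. Theorem \ref{nonlocal} gives $4\Rightarrow1$ and $5\Rightarrow1$. Finally, a Boolean algebra is complete iff its Stone space is extremally disconnected.
\end{proof}

\begin{remark}
In \cite{K} local properties are also expressed through the lattice $L=L^1(\Gamma M)\supseteq B$ of sentences with parameters. For incomplete $B$, no property of this pair characterizes positive closedness either.

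Indeed, take $M$ from Theorem \ref{nonlocal}, and extend it and its type assignment summand by summand to finite disjoint coproducts. By \cite[Theorems 5.11 and 5.13]{K}, the map $\downarrow\,:L\to Id(B)$, $l\mapsto\{b:b\leq l\}$, is a lattice homomorphism, and there is a different homomorphism $r$ which agrees with it on $B$. By monotonicity $r$ lies above $\downarrow$. So $\downarrow$, regarded as a model of the coherent category $L$, is not positively closed. By \cite[Propositions 5.8 and 5.23]{K} its associated pair is again $L\supseteq B$.
\end{remark}

For countable data the obstruction disappears, and $\Diamond$ characterizes positive closedness itself.

\begin{proposition}
Let $B$ be a countable Boolean algebra, $\C$ a countable coherent category, and $M:\C\to Sh(B)$ a model with each $Mx(b)$ countable. Then $M$ is positively closed iff $\Diamond_x(u)=Mu$ for all $u\subseteq x$.
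\end{proposition}

\begin{proof}
One direction follows from Theorem \ref{open}. For the other, take $b\in B$ and $s:b\to\Diamond_x(u)$. It suffices to find a homomorphism over $b$ which sends $s$ into $Nu$, since over $\neg b$ we can use the identity of $M$.

We use the conditions of Proposition \ref{generic} for $P=\Diamond$. We build a tree of conditions with root $(s,u\hookrightarrow x)$ and finite levels $\Sigma_n$. Each condition has an arrow to its parent, and the $d_c$ for $c\in\Sigma_n$ form a clopen partition of $b$. Given a covering sieve on a condition already constructed, compactness and (a) allow us to choose the next level so that all descendants of that condition on this level lie in the sieve. Each condition in the tree carries only countably many sieves of the kinds (S1)--(S3). By bookkeeping we can treat all of them, and also make every clopen subset of $b$ a union of pieces at some level.

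For a presheaf $F$ on conditions put $F^\infty=\colim_n\bigsqcup_{c\in\Sigma_n}F(c)\times d_c$, a sheaf over $b$. Its stalk at a point is the colimit of $F$ along the branch through that point. So $Nz=\C(y_{(-)},z)^\infty$ is a model by (S1), and $\C(x_{(-)},z)^\infty\to Mz|_b$ is bijective on stalks by (S2) and (S3). As before, we obtain a homomorphism $M|_b\Rightarrow N$ which sends $s$ into $Nu$.
\end{proof}

\begin{remark}
Regularity cannot be omitted from Theorem \ref{regular}. The connected three-point space with two open points is not extremally disconnected, but it realizes types. A type over it consists of prime filters $p_0\subseteq p_1\cap p_2$ on $Sub_\C(1)$. Choose a $\mathbf{Set}$-valued model whose positive sentences are exactly those in $p_0$ \cite[Theorem 3.4]{K}. By compactness it has homomorphisms to models of $p_1$ and of $p_2$, and this span is the required sheaf.
\end{remark}

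\begin{question}
In which toposes, beyond those covered by Theorems \ref{dm} and \ref{regular}, is every positively closed model openly positively closed?
\end{question}

\section{Appendix: the proof of Theorem \ref{nonlocal}}

Fix a regular space $X$ which is not extremally disconnected. We write $2$ for the discrete group $\mathbb{Z}/2$. A set is regular closed if it is the closure of an open set.

Suppose that $\eta=(\eta_{ij}:C_{ij}\to2)_{i,j\in I}$ is a family of functions on subsets of $X$. A \emph{trivialization} of $\eta$ on an open set $O$ is a family of continuous functions $c_i:O\to2$ such that $c_i+c_j=\eta_{ij}$ on $O\cap C_{ij}$ for all $i,j$. Let $W_\eta$ be the union of the open sets which carry a trivialization.

\begin{proposition}\label{cocycle}
There are a set $I$, regular closed sets $C_{ij}=C_{ji}$ with $C_{ii}=X$, and continuous functions $\varepsilon_{ij}:C_{ij}\to2$, such that:
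\begin{enumerate}
\item $C_{ij}\cap C_{jk}\subseteq C_{ik}$, and $\varepsilon_{ij}+\varepsilon_{jk}=\varepsilon_{ik}$ on $C_{ij}\cap C_{jk}$.
\item For $i\neq j$ there is $S\subseteq I$, containing $i$ but not $j$, with $C_{kl}\subseteq C_{ij}$ whenever $k\in S$ and $l\notin S$.
\item $W_\varepsilon\neq X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take disjoint open sets $U,V$ whose closures meet. Well-order as $(O_\xi)_{\xi<\mu}$ the open sets whose closure lies in $U$ or in $V$, and put $G_\gamma=\bigcup_{\xi<\gamma}O_\xi$. By regularity $G_\mu=U\cup V$. So there is a least $\lambda$ such that $\overline{U\cap G_\lambda}$ and $\overline{V\cap G_\lambda}$ have a common point, say $p_0$. Adding a single $O_\xi$ creates no such point, because $U\cap\overline V=V\cap\overline U=\emptyset$. Hence $\lambda$ is a limit ordinal.

For an open neighbourhood $H$ of $p_0$ and $\gamma<\lambda$, put $C^H_\gamma=\overline{H\cap G_\gamma}$. By the choice of $\lambda$ this is the disjoint union of $\overline{H\cap U\cap G_\gamma}$ and $\overline{H\cap V\cap G_\gamma}$. Let $t_\gamma:C_\gamma^H\to2$ be $1$ on the first part and $0$ on the second. These functions are continuous and extend one another.

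Let $I_H$ be the set of sequences $i=(i_\gamma)_{\gamma<\lambda}$ in which $i_\gamma:C^H_\gamma\to2$ is continuous and vanishes on $C^H_\delta$ for all $\delta<\gamma$. Let $I$ be the disjoint union of the $I_H$. Put $C_{ii}=X$ and $\varepsilon_{ii}=0$, and put $C_{ij}=\emptyset$ if $i,j$ lie in different summands. If $i,j\in I_H$ first differ at $\gamma$, put $C_{ij}=C_\gamma^H$ and $\varepsilon_{ij}=i_\gamma+j_\gamma$. The vanishing requirement gives:
\[
\text{if $i,j\in I_H$ agree below $\gamma$, then $C_\gamma^H\subseteq C_{ij}$ and $\varepsilon_{ij}=i_\gamma+j_\gamma$ on $C_\gamma^H$.} \tag{$\dagger$}
\]

For 1, we may assume that $i,j,k$ lie in one $I_H$ and are not all equal. Let $\gamma$ be the first place where they do not all agree. Then $C_{ij}\cap C_{jk}=C^H_\gamma$, and $(\dagger)$ applies to all three pairs.

For 2, let $i\in I_H$. If $j\notin I_H$, take $S=I_H$. Otherwise let $S$ consist of the elements of $I_H$ which agree with $i$ up to and including the first place where $j$ differs from $i$.

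For 3, suppose that $(c_i)$ is a trivialization on a neighbourhood $O$ of $p_0$. Choose $H$ with $\overline H\subseteq O$. We define $i\in I_H$ recursively, so that for each $\gamma<\lambda$,
\[
c_j=t_\gamma\text{ on }C^H_\gamma\quad\text{for all $j\in I_H$ which agree with $i$ at the places $\leq\gamma$.}
\]
Given $(i_\delta)_{\delta<\gamma}$, let $k\in I_H$ be its extension by zero functions, and put $i_\gamma=c_k|_{C^H_\gamma}+t_\gamma$. This is continuous, and by the induction hypothesis it vanishes on each earlier $C_\delta^H$. If $j$ agrees with $i$ at the places $\leq\gamma$, then $(\dagger)$ gives $c_j=c_k+i_\gamma=t_\gamma$ on $C^H_\gamma$, as required.

In the end $c_i$ is $1$ on $H\cap U\cap G_\lambda$ and $0$ on $H\cap V\cap G_\lambda$. Both sets have $p_0$ in their closure, contradicting the continuity of $c_i$.
\end{proof}

\begin{definition}
The theory $T$ has two sorts, $A$ with variables $a,b$ and $Z$ with variables $z,w$. It has a function symbol $a\mapsto\bar a$ on $A$, a binary relation $\#$ on each sort, and a relation $R\subseteq A\times Z$. Its axioms are the universal closures of
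\begin{gather*}
\bar{\bar a}=a,\qquad a\#\bar a,\qquad a\#a\to\bot,\qquad z\#z\to\bot,\qquad z=w\vee z\#w,\\
R(a,z)\vee R(\bar a,z),\qquad R(a,z)\wedge R(b,z)\to a\#\bar b .
\end{gather*}
We write $q$ for the sentence $\exists z\,\top$.
\end{definition}

The axioms imply that exactly one of $R(a,z)$ and $R(\bar a,z)$ holds, so $z$ chooses one element from each pair.

Now we construct a model $M_\eta$, where $\eta$ is either $\varepsilon$ or the zero family on the same sets $C_{ij}$. Choose sets $\Lambda$ and $\Theta$, open sets $O_\zeta$ ($\zeta\in\Theta$) which carry trivializations of $\eta$, and a trivialization $c^{m,\zeta}$ on $O_\zeta$ for each $(m,\zeta)\in\Lambda\times\Theta$, such that the following hold for all $n\geq0$.
\begin{itemize}
\item[(G1)] Given distinct $\zeta_1,\dots,\zeta_n$ and trivializations $c^k$ on $O_{\zeta_k}$, infinitely many $m$ satisfy $c^{m,\zeta_k}=c^k$ for all $k$.
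\item[(G2)] Given an open $O$ which carries a trivialization, distinct $m_1,\dots,m_n$, and trivializations $c^k$ on $O$, infinitely many $\zeta$ satisfy $O_\zeta=O$ and $c^{m_k,\zeta}=c^k$ for all $k$.
\end{itemize}
Such data are obtained in $\omega$ rounds. In each round we add a new witness for every requirement about the elements present so far, and choose the remaining $c^{m,\zeta}$ arbitrarily.

A \emph{name} is a triple $a=(m,i,e)\in\Lambda\times I\times2$. We call $m$ its \emph{copy} and $i$ its \emph{index}, and put $\bar a=(m,i,e+1)$. For $b=(m',j,e')$ let
\[
E(a,b)=\{p\in C_{ij}:\eta_{ij}(p)=e+e'\}\ \text{ if }m=m',\qquad E(a,b)=\emptyset\ \text{ otherwise.}
\]
This set is relatively clopen in $C_{ij}$, so it is regular closed. Write $a\sim_pb$ if $p\in E(a,b)$. By Proposition \ref{cocycle}.1 this is an equivalence relation. It is compatible with $a\mapsto\bar a$, and $a\not\sim_p\bar a$.

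In $M_\eta$ the sort $A$ is a quotient of the constant sheaf of names, and $Z$ is the coproduct $\bigsqcup_\zeta O_\zeta$. The quotient and the relations are specified by the truth values
\begin{gather*}
\tv{a=b}=int\,E(a,b),\qquad \tv{a\#b}=X\setminus E(a,b),\\
\tv{R((m,i,e),\zeta)}=\{p\in O_\zeta:c^{m,\zeta}_i(p)=e\},
\end{gather*}
and on $Z$ the relation $\#$ is the complement of the diagonal. At each point $p$, the relations $\#$ and $R$ are $\sim_p$-invariant. So they are well defined, and every stalk satisfies $T$. Also $\tv{q}=W_\eta$ by (G2).

Put $W=W_\varepsilon$ and $M=M_\varepsilon$. Let $M'$ be the substructure of $M_0$ which has the same sort $A$, and has $Z\times W$ in place of $Z$. It is a model, as $T$ is universal. The truth value of $q$ is $W$ in $M$ and in $M'$, and it is $W_0=X$ in $M_0$. So the inclusion $M'\hookrightarrow M_0$ is not elementary, and $M'$ is not positively closed.

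\begin{proposition}\label{ext}
The following hold in each of $M,M',M_0$, at each point $p$.
\begin{enumerate}
\item Given $i\in I$ and disjoint finite sets $F,F'\subseteq Z_p$, infinitely many copies contain a name $b$ of index $i$ with $R(b,z)$ for $z\in F$ and $R(\bar b,z)$ for $z\in F'$.
\item If $Z_p\neq\emptyset$ and $a_1,\dots,a_n$ are names with $a_k\not\sim_p\bar a_l$ for all $k,l$, then infinitely many $z\in Z_p$ satisfy $R(a_k,z)$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding $1$ to all members of a trivialization gives another one. So 1 follows from (G1).

For 2, by (G2) we can treat one copy at a time. Let $a_k=(m,i_k,e_k)$. We need a trivialization near $p$ with $c_{i_k}(p)=e_k$ for all $k$. We may assume that the $a_k$ are pairwise $\sim_p$-inequivalent. Together with the hypothesis, this gives $p\notin C_{i_ki_l}$ for $k\neq l$. Since $p\in W_\eta$, there is a trivialization $(c_i)$ on a neighbourhood $O$ of $p$ which misses these finitely many closed sets.

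Fix $k$, and let $S$ be the intersection of the sets given by Proposition \ref{cocycle}.2 for the pairs $(i_k,i_l)$ with $l\neq k$. If $j\in S$ and $j'\notin S$, then $C_{jj'}\cap O=\emptyset$. So adding $1$ to $c_j$ for all $j\in S$ gives another trivialization. This changes $c_{i_k}(p)$ and no other $c_{i_l}(p)$, so the values can be corrected one at a time.
\end{proof}

\begin{proposition}\label{qe}
For every primitive positive formula $\varphi$ there are a positive quantifier-free formula $\varphi^*$ and a sentence $q_\varphi\in\{\top,q\}$ such that $T\vdash\varphi\to\varphi^*\wedge q_\varphi$, and the converse implication holds in $M$, $M'$ and $M_0$.
\end{proposition}

\begin{proof}
Write $\varphi=\exists\vec b\,\exists\vec w\,\theta$, where $\theta$ is a conjunction of atomic formulas and each term carries at most one bar. Delete the equations $t=t$. Eliminate by substitution every equation in two different variables of which at least one is bound. If $\theta$ now contains $t=\bar t$, or $t\#t$, or both $R(t,z)$ and $R(\bar t,z)$, then $\varphi$ is refutable and we put $\varphi^*=\bot$.

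Otherwise no equation in $\theta$ involves a bound variable. Call a term free or bound according to its variable. Let $\varphi^*$ be the conjunction of:
\begin{itemize}
\item[(i)] the conjuncts of $\theta$ without bound variables;
\item[(ii)] $s\#\bar t$, whenever $\theta$ contains $R(s,w)$ and $R(t,w)$ with $s,t$ free and $w$ bound;
\item[(iii)] $z\#z'$, whenever $\theta$ contains $R(b,z)$ and $R(\bar b,z')$ with $z,z'$ free and $b$ bound.
\end{itemize}
Let $q_\varphi=q$ if a bound variable of sort $Z$ remains, and $q_\varphi=\top$ otherwise. The axioms give $\varphi\to\varphi^*\wedge q_\varphi$.

Conversely, suppose that a tuple in a stalk satisfies $\varphi^*\wedge q_\varphi$. By (ii) and Proposition \ref{ext}.2, we can give $\vec w$ distinct new values which satisfy all conjuncts $R(s,w)$ with $s$ free. For each bound $b$, the requirements $R(b,-)$ and $R(\bar b,-)$ now concern disjoint subsets of $Z_p$, by (iii) and because the values of $\vec w$ are new and distinct. By Proposition \ref{ext}.1 we can meet them with names from distinct new copies. The remaining conjuncts are instances of $\#$ which involve a bound variable. They hold by these choices and by the axiom $b\#\bar b$.
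\end{proof}

\begin{proposition}\label{mclosed}
$M$ is positively closed.
\end{proposition}

\begin{proof}
Let $\alpha:M\Rightarrow N$ be a homomorphism. In $M$, the relations $=$ and $\#$ on either sort are each other's pseudocomplements. For the sort $A$ this is because the sets $E(a,b)$ are regular closed. The same is true of $R(a,z)$ and $R(\bar a,z)$. The two members of each pair are disjoint in $N$, so $\alpha$ reflects all atomic formulas.

By Proposition \ref{qe} it remains to show that $\alpha$ reflects $q$. Let $z$ be a section of sort $Z$ of $N$ over an open set $O$, and fix $m\in\Lambda$. For $p\in O$, let $c_i(p)$ be the unique $e$ such that $R(\alpha(m,i,e),z)$ holds at $p$. The functions $c_i$ are continuous. Take $p\in O\cap C_{ij}$, and put $a=(m,i,c_i(p))$ and $b=(m,j,c_j(p))$. The last axiom of $T$ gives $\alpha a\#\alpha\bar b$ at $p$. As $\#$ is reflected, $a\not\sim_p\bar b$, which means $\varepsilon_{ij}(p)=c_i(p)+c_j(p)$. So $(c_i)$ is a trivialization, and $O\subseteq W$.
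\end{proof}

The last step is a sheaf version of Karp's back-and-forth argument.

\begin{proposition}\label{equiv}
$M$ and $M'$ are $L_{\infty\omega}$-equivalent.
\end{proposition}

\begin{proof}
In either model, the \emph{generators} at $p$ are the names, together with those $\zeta\in\Theta$ which are defined at $p$. Every element of the stalk is the germ of a generator. Take finite tuples $\vec g$ and $\vec g\,'$ of generators at $p$, in $M$ and $M'$ respectively, with the same sorts. Say that they \emph{match at $p$} if corresponding names have the same index, and the tuples satisfy the same instances of $\#$ and $R$ at $p$, barred terms included.

\emph{Tuples which match at $p$ satisfy the same atomic formulas at all points near $p$.} For $R$, and for $=$ and $\#$ on $Z$, this holds because these relations are complemented. Let $s,t$ be terms of sort $A$ with indices $i,j$, and let $s',t'$ correspond to them. If $s\#t$ at $p$, then $E(s,t)$ and $E(s',t')$ both miss a neighbourhood of $p$. Otherwise both coincide with $C_{ij}$ near $p$, by the continuity of $\eta_{ij}$. This proves the claim. In particular, two given tuples match on an open set.

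\emph{A match at $p$ extends to any further generator at $p$, on either side.} There are three cases.
\begin{itemize}
\item The new generator is a name $b$ of index $j$, and $b\sim_pt$ for an old term $t$ of index $i$. Then $p\in C_{ij}$, so the other model has a name $b'\sim_pt'$ of index $j$. The extended tuples match by $\sim_p$-invariance.
\item It is a name equivalent to no old term. Proposition \ref{ext}.1 gives a name in a new copy, with the same index and the corresponding $R$-relations.
\item It is an element $\zeta$ of sort $Z$, which we may assume to be different from the old ones. Then $p\in W$, so $Z_p\neq\emptyset$ in both models. Any old terms $s,t$ which are $R$-related to $\zeta$ satisfy $s\#\bar t$, and hence so do the corresponding terms. Proposition \ref{ext}.2 gives a new $\zeta'$ related to those terms. This determines its relation to all old terms.
\end{itemize}

We prove by induction on $\psi\in L_{\infty\omega}$ that if $\vec g$ and $\vec g\,'$ match at $p$, then $p\in\tv{\psi(\vec g)}$ iff $p\in\tv{\psi(\vec g\,')}$. Atomic formulas were treated above, and propositional constants are immediate. The connectives, including the infinitary ones, commute with restriction to the open set on which the tuples match. For the quantifiers, $p\in\tv{\exists h\,\psi(\vec g,h)}$ iff $p\in\tv{\psi(\vec g,h)}$ for some generator $h$ at $p$. Also, $p\in\tv{\forall h\,\psi(\vec g,h)}$ iff $p'\in\tv{\psi(\vec g,h)}$ for all $p'$ in some neighbourhood of $p$ and all generators $h$ at $p'$. Both statements transfer by the extension property. Finally, the empty tuples match at every point.
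\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlocal}.]
We have seen that $M'$ is not positively closed. By Propositions \ref{mclosed} and \ref{equiv}, only the third claim remains.

Let $u\subseteq x$ in the syntactic category of $T$. Write $u$ as a finite disjunction of primitive positive formulas $\varphi_k$, and let $u^*\subseteq x$ be defined by $x\wedge\bigvee_k\varphi_k^*$. The inclusion $\iota:M'\hookrightarrow M_0$ reflects positive quantifier-free formulas, and $q$ holds in $M_0$. So Proposition \ref{qe} gives $\iota_x^{-1}(M_0u)=M'u^*$. Thus $u\mapsto M'u^*$ is a type assignment on $M'$ which sends $q$ to $X$.

This last statement is a set of equalities between definable subobjects of $M'$. By Proposition \ref{equiv} the same equalities hold in $M$. Hence $u\mapsto Mu^*$ is a type assignment on $M$ which sends $q$ to $X$, whereas $Mq=W\neq X$.
\end{proof}

\end{document}
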